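\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\I{\mathcal{I}}
\newcommand\V{\mathcal{V}}
\newcommand\Sg{\mathcal{S}}
\newcommand\HH{\mathcal{H}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Dirac in Aharonov--Bohm and Coulomb fields]{Dispersive estimates for Dirac equations in Aharonov--Bohm and Coulomb fields:\\ all self-adjoint extensions}
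\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar massless Dirac equation with an Aharonov--Bohm field of any flux and a Coulomb potential of any strength. For every self-adjoint realization we prove a weighted pointwise decay estimate with the free rate. We show that the unweighted decay and Strichartz estimates hold, with no loss of angular regularity, exactly for those $q$ for which the generalized eigenfunctions are locally in $L^q$. For zero charge this proves a conjecture of Cacciafesta, D'Ancona, Yin and Zhang, who treated the distinguished extension. In that case we also obtain the corresponding results for all masses. The proof combines a compactness argument on the set of boundary conditions with Hostler's formula for the Coulomb Green function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Aharonov--Bohm and Coulomb potentials scale like a derivative, so they are not lower order perturbations of the massless Dirac operator. In the plane they also destroy essential self-adjointness, and the evolution depends on a boundary condition at the origin. We determine how this condition affects dispersion.

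\subsection{The operator}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\sigma=(\sigma_1,\sigma_2)$. Given a flux $\alpha\in\R$ and a charge $Z\in\R$, define on $C_c^\infty(\R^2\setminus0;\C^2)$
\begin{equation}\label{op}
\D=\D_A-\frac{Z}{|x|},\qquad \D_A=\sigma\cdot(-i\nabla-A),\qquad A(x)=\alpha\frac{(-x_2,x_1)}{|x|^2}.
\end{equation}
Throughout we exclude the case $Z=0$, $\alpha\in\Z$, which is gauge equivalent to the free one.

\subsection{The time dependent equation}
For scalar equations with an Aharonov--Bohm (AB) field, decay and Strichartz estimates were proved in \cite{FFFP,FZZ,GYZZ}. For the Dirac equation with $Z=0$, the first results were local smoothing estimates and Strichartz estimates with angular regularity \cite{CF,CYZ}.

The closest work to ours is that of Cacciafesta, D'Ancona, Yin and Zhang \cite{CDYZ}. For $Z=0$ and $\alpha\in(0,1)$ they select one distinguished member of the family $\D_{A,\gamma}$ of self-adjoint extensions. For this member they prove weighted pointwise decay, and $L^{q'}\to L^q$ decay for
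\[
q<q(\alpha)=\frac2{\min\{\alpha,1-\alpha\}}.
\]
For $\alpha\ne\frac12$ they obtain Strichartz estimates in the same range of $q$. They conjecture in \cite[Remark 1.5]{CDYZ} that the range shrinks as the generalized eigenfunctions become more singular, so that their extension has the widest one. The sequel \cite{CDYZ2} treats positive mass, again for the distinguished extension; see also \cite{CDS}. A dependence of the exponents on the boundary condition has also been found for cosmic strings \cite{DYZ}, and for the Friedrichs and Krein realizations of the scalar AB operator \cite{DGZ}.

Less is known when $Z\neq0$. For the massless Dirac--Coulomb equation with subcritical charge, local smoothing was proved in \cite{CS}, and Strichartz estimates with a loss of angular regularity in \cite{CSZ,Dan}. We know of no earlier pointwise decay estimate or lossless Strichartz estimate for this equation. For the Schr\"odinger--Coulomb equation see \cite{GJZ}.

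\subsection{Main results}
In polar coordinates, the \emph{channel} $k\in\Z$ consists of the spinors $(e^{ik\theta}u(r),e^{i(k+1)\theta}v(r))$. Put
\[
\kappa_k=k+\tfrac12-\alpha,\qquad \mu_k=\sqrt{\kappa_k^2-Z^2}\in[0,\infty)\cup i(0,\infty),\qquad \Sg=\{k:\mu_k^2<\tfrac14\}.
\]
The set $\Sg$ of \emph{singular channels} has finite cardinality $n\ge1$. Let $P_\Sg$ be the projection onto these channels. Let $\mathcal N$ be the $2n$ dimensional space of solutions of $\D\psi=0$ on $\R^2\setminus0$ with $P_\Sg\psi=\psi$.

Every $f\in\Dom\D^*$ has a boundary value $\beta f\in\mathcal N$, with $P_\Sg f=\beta f+O(1)$ at the origin. The self-adjoint extensions of $\D$ are the operators $\D_\Lambda$ defined by the condition $\beta f\in\Lambda$, where $\Lambda$ is a Lagrangian subspace of $\mathcal N$ (see Section \ref{sec:sa}). In general they are not invariant under dilations, and for $n>1$ they need not be invariant under rotations.

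Fix $\Lambda$. For $a=1,2$ let $(\delta_a,\ell_a)$ be the lexicographically least pair in $[0,1)\times\{0,1\}$ such that the $a$-th component of every $\psi\in\Lambda$ satisfies
\begin{equation}\label{growth}
\psi^a(x)=O\big(r^{-\delta_a}|\log r|^{\ell_a}\big),\qquad r\to0.
\end{equation}
Logarithms can occur only if $|Z|=|\kappa_k|\neq0$ for some $k$. We set
\begin{gather*}
\delta=\max\{\delta_1,\delta_2\}\in(0,1),\qquad q_\Lambda=2/\delta,\\
w_a(x)=1+r^{-\delta_a}\log^{\ell_a}(2+r^{-1}),\qquad W=\diag(w_1^{-1},w_2^{-1}),\qquad W_j(x)=W(2^jx).
\end{gather*}
The condition $q<q_\Lambda$ says precisely that the generalized eigenfunctions of $\D_\Lambda$ are locally in $L^q$. Unless otherwise stated, $\alpha$, $Z$ and $\Lambda$ are arbitrary in what follows.

\begin{theorem}[Time decay estimates]\label{thm:decay}
Let $\varphi\in C_c^\infty(\R\setminus0)$, and put
\[
U_j(t)=e^{-it\D_\Lambda}\varphi(2^{-j}\D_\Lambda),\qquad \Xi_j(t)=2^{2j}(1+2^j|t|)^{-1/2}.
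\]
Then, uniformly in $j\in\Z$ and $t\in\R$,
\begin{align}
\|W_jU_j(t)W_j\|_{L^1\to L^\infty}&\le C\,\Xi_j(t),\label{dec1}\\
\|U_j(t)\|_{L^{q'}\to L^q}&\le C_q\,\Xi_j(t)^{1-\frac2q},\qquad 2\le q<q_\Lambda.\label{decq}
\end{align}
If $\ell_1=\ell_2=0$, then \eqref{decq} holds at $q=q_\Lambda$ as a bound from $L^{q',1}$ to $L^{q,\infty}$. For suitable $\varphi$, the strong bound \eqref{decq} fails for all $q\ge q_\Lambda$.
\end{theorem}

\begin{theorem}[Strichartz estimates]\label{thm:stri}
Let $p,q\in[2,\infty]$ satisfy $\frac2p+\frac1q\le\frac12$, and let $s=1-\frac1p-\frac2q$. The estimate
\begin{equation}\label{stri}
\|e^{-it\D_\Lambda}f\|_{L^p(\R;L^q(\R^2))}\le C\|f\|_{\dot H^s}
\end{equation}
holds if and only if $q<q_\Lambda$. For $q\ge q_\Lambda$ the left side is infinite for some $f\in C_c^\infty(\R^2\setminus0)$.
\end{theorem}

Here $\dot H^s$ is the ordinary Sobolev space. In the range where \eqref{stri} holds, its norm is equivalent to $\||\D_\Lambda|^sf\|_{L^2}$ by Lemma \ref{lem:sob}. The singular channels enjoy the larger range typical of radial waves.

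\begin{theorem}[The singular component]\label{thm:rad}
If $f=P_\Sg f$, then \eqref{stri} holds, with $s=1-\frac1p-\frac2q$, whenever $\frac1p+\frac1q<\frac12$ and $q<q_\Lambda$.
\end{theorem}

\begin{corollary}[Comparison of the extensions]\label{cor}
Let $\mu_*=\min_k\re\mu_k$.
\begin{enumerate}
\item If $|Z|<\operatorname{dist}(\alpha,\Z+\frac12)$, that is if $\mu_*>0$, then exactly one extension has $q_\Lambda=\frac4{1-2\mu_*}>4$. All the others have $q_\Lambda\le\frac4{1+2\mu_*}<4$.
\item If $\mu_*=0$, then $\max_\Lambda q_\Lambda=4$.
\item If $Z=0$ and $\alpha\in(0,1)$, the extension chosen in \cite{CDYZ} has $q_\Lambda=q(\alpha)$. Every other extension has $q_\Lambda=2/\max\{\alpha,1-\alpha\}$.
\end{enumerate}
\end{corollary}

Together with Theorem \ref{thm:stri}, part (3) proves the conjecture of \cite{CDYZ} for their operator, and it includes the flux $\alpha=\frac12$. Our method also allows a mass.

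\begin{theorem}[The massive equation]\label{thm:mass}
Let $m>0$ and $\HH=\D_\Lambda+m\sigma_3$.
\begin{enumerate}
\item Let $Z=0$. Let $P_c$ be the spectral projection of $\HH$ onto $\{|E|>m\}$, and $\mathbf p=(\HH^2-m^2)^{1/2}$ on its range. Let $\varphi\in C_c^\infty(0,\infty)$ and $E_j=(2^{2j}+m^2)^{1/2}$. Then \eqref{dec1} and \eqref{decq} hold, uniformly in $m$, with $U_j(t)=e^{-it\HH}\varphi(2^{-j}\mathbf p)P_c$ and
\begin{equation}\label{Xim}
\Xi_j(t)=2^{2j}\Big(1+\frac{2^{2j}|t|}{E_j}\Big)^{-\frac12}\Big(1+\frac{m^22^{2j}|t|}{E_j^3}\Big)^{-\frac12}.
\end{equation}
\item Let $Z=0$, $\frac1p+\frac1q\le\frac12$ and $s=\max\{1-\frac1p-\frac2q,\ \frac12+\frac1p-\frac1q\}$. Then
\[
\|e^{-it\HH}P_cf\|_{L^p(\R;L^q)}\le C\|f\|_{H^s}
\]
holds if and only if $q<q_\Lambda$.
\item For any $Z$, if $p,q,s$ are as in Theorem \ref{thm:stri} and $q<q_\Lambda$, then $\|e^{-it\HH}f\|_{L^p([0,T];L^q)}\le C_T\|f\|_{H^s}$.
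\end{enumerate}
\end{theorem}

\begin{remark}
Even for the distinguished extension, part (2) adds the line $\frac1p+\frac1q=\frac12$ and the flux $\frac12$ to the estimates for the full flow in \cite{CDYZ2}. When $mZ\ne0$ we prove nothing globally in time.
\end{remark}

\begin{remark}
We use no estimate from \cite{CDYZ,CDYZ2}, but several ingredients are classical. The description of the extensions is well known; see for instance \cite{CP,DR}. In \cite{DR} one also finds the spectral theory of a single channel and the action of dilations on its boundary conditions. The reduction of the Dirac--Coulomb system to scalar equations goes back to \cite{MG,Bie}. Formula \eqref{hostler} is the one used by Hostler \cite{Hos}; see \cite{MS} for a Dirac version. The splitting of the angular sum into a geometric and a diffractive term follows \cite{CT,FZZ,GYZZ}, and the expansion of the Bessel orders for large $|k|$ is in the spirit of \cite{FFFP}.
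\end{remark}

\noindent{\bf Plan of the paper.}
Section \ref{sec:sa} describes the extensions and proves Corollary \ref{cor}. Section \ref{sec:low} gives the spectral density of finitely many channels, uniformly in the boundary condition. Section \ref{sec:high} treats the remaining channels. Theorem \ref{thm:decay} is proved in Section \ref{sec:dec}. Section \ref{sec:stri} contains the Strichartz estimates and the counterexamples, and Section \ref{sec:mass} the massive case. The appendix compares the Sobolev norms.

\section{Spectral theory: the self-adjoint extensions}\label{sec:sa}

Let $\Phi_k(x)=(2\pi r)^{-1/2}\diag(e^{ik\theta},ie^{i(k+1)\theta})$. The map $(f_k)\mapsto\sum_k\Phi_kf_k$ is unitary from $\bigoplus_kL^2((0,\infty),dr;\C^2)$ onto $L^2(\R^2;\C^2)$. A computation in polar coordinates gives $\D\Phi_k=\Phi_kd_k$, where
\[
d_k=J\partial_r+\frac{\kappa_k\sigma_1-Z}r=J\Big(\partial_r-\frac{B_k}r\Big),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B_k=\kappa_k\sigma_3-ZJ.
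\]
The matrix $B_k$ is real and trace free, and $B_k^2=\mu_k^2$. For $\re\lambda>0$, the solutions of $d_kf=\lambda f$ are the functions $w(\lambda r)$, where
\begin{equation}\label{ode}
w'(z)=(z^{-1}B_k-J)w(z),\qquad\re z>0.
\end{equation}
For two solutions, $\det(w_1,w_2)$ is constant, and $\bra{Jw_1,w_2}$ is constant on $(0,\infty)$.

\begin{lemma}\label{lem:ode}
Equation \eqref{ode} has the following solutions.
\begin{enumerate}
\item If $k\in\Sg$, there is a fundamental matrix $X_k(z)z^{B_k}$, with $X_k$ entire and $X_k(0)=1$.
\item If $k\notin\Sg$, there is a solution $z^{\mu_k}h_k(z)$, with $h_k$ entire, real on $\R$, and $|h_k(0)|=1$. Only its multiples are square integrable near $0$ along a ray.
\item For every $k$ there are solutions
\[
f_k^\pm(z)=e^{\pm iz}z^{\pm iZ}\big((1,\mp i)^T+O(|z|^{-1})\big),\qquad z\to\infty,\quad|\arg z|\le\pi/4.
\]
On $(0,\infty)$ they satisfy $\bra{Jf_k^\pm,f_k^\pm}=\mp2i$.
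\end{enumerate}
\end{lemma}

\begin{proof}
This is the classical theory of singular points \cite[Chapters 4 and 5]{CL}. In (1) the eigenvalues of $B_k$ do not differ by a nonzero integer. In (2) we take the Frobenius solution with the larger exponent. By constancy of the determinant, an independent solution has size at least $c|z|^{-\mu_k}$, and $\mu_k\ge\frac12$. In (3) the vectors $(1,\mp i)^T$ are eigenvectors of $-J$ with eigenvalues $\pm i$, and in this basis the diagonal entries of $B_k$ are $\pm iZ$.
\end{proof}

By Weyl's alternative \cite{Wei}, $d_k$ is essentially self-adjoint for $k\notin\Sg$. Let $B=\bigoplus_{k\in\Sg}B_k$, and write $J$ also for direct sums of copies of $J$. We identify $c\in\C^{2n}$ with
\[
\psi_c(x)=\sum_{k\in\Sg}\Phi_k(x)r^{B_k}c_k\in\mathcal N.
\]
If $c\neq0$, the Jordan form of $B$ shows that
\begin{equation}\label{jordan}
\|\psi_c(r,\cdot)\|_{L^2(\mathbb S^1)}=r^{-1/2}|r^Bc|\simeq r^{b-1/2}|\log r|^\ell\qquad(r\to0).
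\end{equation}
Here $\ell\in\{0,1\}$, and $b\in(-\frac12,\frac12)$ is the least real part of an eigenvalue occurring in $c$. In particular
\begin{equation}\label{Lq}
\Lambda\subset L^q_{\rm loc}(\R^2)\iff q<q_\Lambda.
\end{equation}

A subspace of $\C^{2n}$ is \emph{Lagrangian} if it has dimension $n$ and $\bra{J\cdot,\cdot}$ vanishes on it. These subspaces are the graphs of the unitary maps between the two eigenspaces of $J$. They form a compact manifold $\mathcal L\simeq U(n)$.

\begin{proposition}\label{prop:sa}
There is a surjective linear map $\beta:\Dom\D^*\to\mathcal N$, continuous in the graph norm, such that $P_\Sg f-\beta f$ is bounded near $0$. The self-adjoint extensions of $\D$ are the restrictions $\D_\Lambda$ of $\D^*$ to $\beta^{-1}(\Lambda)$, $\Lambda\in\mathcal L$. None of them has a kernel.
\end{proposition}

\begin{proof}
Only the singular channels matter for the extensions. Suppose that $f$ and $g=J(\partial_r-B/r)f$ are in $L^2$. Then $(r^{-B}f)'=r^{-B}J^{-1}g$, and $|r^{-B}|\in L^2(0,1)$. So $\beta f=\lim_{r\to0}r^{-B}f(r)$ exists and is continuous in the graph norm. By Cauchy--Schwarz,
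\[
f(r)-r^B\beta f=\int_0^r(r/s)^BJ^{-1}g(s)\,ds=O(r^{1/2}).
\]
Cutting off $r^Bc$ shows that $\beta$ is onto. Since $f\in H^1(1,\infty)$, integration by parts gives
\[
\bra{\D^*f_1,f_2}-\bra{f_1,\D^*f_2}=-\bra{J\beta f_1,\beta f_2},
\]
and the classification follows. Finally, no nonzero function $r^{B_k}c$ lies in $L^2(0,\infty)$.
\end{proof}

We shall use two symmetries. First, conjugation by $\sigma_3$ turns $-\D_\Lambda$ into an extension with charge $-Z$ and the same weight $W$. It therefore suffices to treat positive energies. Second, if $S_\lambda f=\lambda f(\lambda\,\cdot)$, then
\begin{equation}\label{scale}
S_\lambda^{-1}\D_\Lambda S_\lambda=\lambda\,\D_{\lambda^{-B}\Lambda},\qquad\lambda>0.
\end{equation}
Let $\V\supset\Lambda$ be the space of all $\psi\in\mathcal N$ satisfying \eqref{growth} for $a=1,2$. It is invariant under $\lambda^B$, because $\psi_{\lambda^Bc}(x)=\lambda^{1/2}\psi_c(\lambda x)$. Thus an estimate at frequency $2^j$ follows from the estimate at frequency $1$, \emph{provided the latter is uniform over all Lagrangian subspaces $\Lambda'\subset\V$}. The weight $W$ stays fixed as $\Lambda'$ varies.

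\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mathcal N_+$ be the sum of the eigenspaces of $B$ with positive eigenvalue. If $\mu_*>0$, it is Lagrangian and has $\delta=\frac12-\mu_*$. Any other $\Lambda$ contains a vector outside $\mathcal N_+$, so $\delta\ge\frac12+\mu_*$ by \eqref{jordan}.

If $\mu_*=0$, then $\dim\mathcal N_+<n$, so $\delta\geq\frac12$ for all $\Lambda$. Equality is attained by adding to $\mathcal N_+$ one real vector in each channel with $\re\mu_k=0$.

In case (3), $\Sg=\{0\}$ and $\mathcal N$ is spanned by $(r^{-\alpha},0)$ and $(0,r^{\alpha-1}e^{i\theta})$. The choice in \cite{CDYZ} is the first line if $\alpha\le\frac12$ and the second otherwise. Every other line has $\delta=\max\{\alpha,1-\alpha\}$.
\end{proof}

\section{Generalized eigenfunctions in the low channels}\label{sec:low}

Fix a compact interval $\I\subset(0,\infty)$. Fix also an integer $K$, depending on $\alpha,Z,\I$, so large that for $|k|>K$ we have $\mu_k\ge2$, $\sgn\kappa_k=\sgn k$, and the conclusion of Lemma \ref{lem:h} below.

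The \emph{low channels} $|k|\le K$ include $\Sg$. We regard them as one system $d=\bigoplus_{|k|\le K}d_k$ with values in $\C^{4K+2}$, and denote its realizations by $d_\Lambda$. Let $\Phi(x)$ be the row of blocks $(\Phi_k(x))_{|k|\le K}$. Let $Y(z)$ be the block diagonal fundamental matrix of \eqref{ode} with $Y(1)=1$. It is real for $z>0$, and $Y^TJY=J$. For a subspace $\mathcal E\subset\mathcal N$ put
\[
\mathcal R(\mathcal E)=\{v\in\C^{4K+2}:\ Y(\cdot)v\in L^2(0,1),\ \beta(Y(\cdot)v)\in\mathcal E\}.
\]
The generalized eigenfunctions of $d_\Lambda$ with energy $\lambda>0$ are the functions $Y(\lambda r)v$ with $v\in\mathcal R(\lambda^{-B}\Lambda)$.

\begin{proposition}\label{prop:low}
There is a smooth map $\Sigma$ from $\mathcal L$ to the nonnegative Hermitian matrices, with $\operatorname{Ran}\Sigma(\Lambda)\subset\mathcal R(\Lambda)$, such that for all $\Lambda\in\mathcal L$ and $F\in C_c(0,\infty)$ the operator $F(d_\Lambda)$ has kernel
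\begin{equation}\label{lowker}
\int F(\lambda)\,Y(\lambda r)\,\Sigma(\lambda^{-B}\Lambda)\,Y(\lambda r')^T\,d\lambda.
\end{equation}
The functions $\lambda\mapsto\Sigma(\lambda^{-B}\Lambda)$ are bounded in $C^2(\I)$, uniformly in $\Lambda\in\mathcal L$.
\end{proposition}

\begin{proof}
Let $\mathcal O_\pm$ be the span of the vectors $f_k^\pm(1)$, each placed in its own channel. The spaces $\mathcal O_\pm$ and $\mathcal R(\Lambda)$ have dimension $2K+1$. By Lemma \ref{lem:ode}(3), $\bra{Jv,v}\ne0$ for nonzero $v\in\mathcal O_\pm$. For $v\in\mathcal R(\Lambda)$ we have $\bra{Jv,v}=\bra{JY(r)v,Y(r)v}=0$, as we see by letting $r\to0$. Hence
\[
\C^{4K+2}=\mathcal R(\Lambda)\oplus\mathcal O_\pm\qquad\text{for every }\Lambda\in\mathcal L.
\]
Let $Q_\pm(\Lambda)$ be the projection onto $\mathcal R(\Lambda)$ along $\mathcal O_\pm$. It is defined and smooth on a neighbourhood of $\mathcal L$ in the Grassmannian of $n$-planes.

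For $\lambda$ close to $(0,\infty)$ with $\pm\im\lambda>0$, the resolvent $(d_\Lambda-\lambda)^{-1}$ has kernel
\begin{equation}\label{res}
Y(\lambda r)\big(\mathbf 1_{r>r'}-Q_\pm(\lambda^{-B}\Lambda)\big)Y(\lambda r')^{-1}J^{-1}.
\end{equation}
Indeed, when applied to a test function $f$, this kernel gives a solution of $(d-\lambda)u=f$ which satisfies the boundary condition and decays exponentially. The kernel is continuous up to the real axis, and $Y^{-1}J^{-1}=J^{-1}Y^T$. Stone's formula now gives \eqref{lowker} with
\[
\Sigma=\frac1{2\pi i}(Q_--Q_+)J^{-1}.
\]
Spectral measures are nonnegative, and $\int Y(r)^Tf(r)\,dr$ can be any vector, so $\Sigma\ge0$. The last assertion holds because $(\lambda,\Lambda)\mapsto\Sigma(\lambda^{-B}\Lambda)$ is smooth on the compact set $\I\times\mathcal L$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\mathcal R(\V)$. Since $\Sigma$ is Hermitian,
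\begin{equation}\label{PiS}
\Sigma(\Lambda')=\Pi\,\Sigma(\Lambda')\,\Pi\qquad\text{for all Lagrangian }\Lambda'\subset\V.
\end{equation}

\begin{lemma}\label{lem:eig}
For $\lambda\in\I$ we have
\[
W(x)\Phi(x)Y(\lambda r)\Pi=\bra r^{-1/2}\sum_\pm e^{\pm i\lambda r}b_\pm(\lambda,x),\qquad\sup_x\|b_\pm(\cdot,x)\|_{C^2(\I)}<\infty.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ode}(3), $Y(z)=\sum_\pm e^{\pm iz}a_\pm(z)$, with $a_\pm$ holomorphic and bounded on $\{|\arg z|\le\pi/4,\ |z|\ge c\}$ for each $c>0$. Cauchy's estimates give the claim for $r\ge1$.

Let $r\le1$, $v\in\mathcal R(\V)$ and $c=\beta(Y(\cdot)v)\in\V$. By Lemma \ref{lem:ode}(1) and (2), the difference $\Phi(x)Y(\lambda r)v-\psi_{\lambda^Bc}(x)$ is bounded in $C^2(\I)$. Here we use $r^{1/2}|r^B|\le C$, and $r^{\mu_k-1/2}\le1$ for $k\notin\Sg$. Moreover $\lambda^Bc$ is a smooth curve in $\V$, and $W\psi$ is bounded on the unit disc for each $\psi\in\V$. So the left side is bounded in $C^2(\I)$, and we may take $b_-=0$.
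\end{proof}

\section{Construction of the propagator in the high channels}\label{sec:high}

In this section $|k|>K$, and no boundary condition is involved.

\subsection{Reduction to scalar Green functions}
Put $\tilde d_k=d_k+2Z/r$. Since $J\sigma_1=-\sigma_1J=\sigma_3$,
\begin{equation}\label{square}
(d_k-\lambda)(\tilde d_k+\lambda)=-\partial_r^2+\frac{\mu_k^2-B_k^T}{r^2}-\frac{2Z\lambda}r-\lambda^2.
\end{equation}
The projections $\Pi_k^\pm=\frac12(1\pm B_k^T/\mu_k)$ are real and uniformly bounded. On their ranges \eqref{square} equals
\[
L_\nu=-\partial_r^2+\frac{\nu^2-1}{4r^2}-\frac{2Z\lambda}r-\lambda^2,\qquad\nu=2\mu_k\mp1.
\]
Let $\im\lambda>0$ and $\zeta=-i\lambda$. In the variable $2\zeta r$, the equation $L_\nu u=0$ is Whittaker's equation with parameters $iZ$ and $\nu/2$. Its Green function is
\begin{align}
g_\nu(\lambda;r,r')&=\frac{\Gamma(\frac{1+\nu}2-iZ)}{2\zeta\,\Gamma(1+\nu)}\,\mathsf M_{iZ,\frac\nu2}(2\zeta r_<)\,\mathsf W_{iZ,\frac\nu2}(2\zeta r_>)\label{whit}\\
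&=\sqrt{rr'}\int_0^\infty e^{-\zeta(r+r')\cosh u}\Big(\coth\frac u2\Big)^{2iZ}I_\nu\big(2\zeta\sqrt{rr'}\sinh u\big)\,du.\label{hostler}
\end{align}
Here $\mathsf M,\mathsf W$ are the Whittaker functions, $r_<=\min\{r,r'\}$ and $r_>=\max\{r,r'\}$. The second equality is \cite[6.669.4]{GR}. It holds for $r\ne r'$ and $\zeta>0$, and extends analytically to $\re\zeta>0$. By \eqref{whit}, $g_\nu$ continues analytically across $\lambda>0$. Set
\[
G_k=\sum_\pm\Pi_k^\pm\,g_{2\mu_k\mp1}.
\]

\begin{proposition}\label{prop:high}
For $F\in C_c(0,\infty)$, the kernel of $F(d_k)$ is $\int F(\lambda)e_k(\lambda;r,r')\,d\lambda$, where
\[
e_k=\pi^{-1}(\tilde d_k+\lambda)\im G_k
\]
and the imaginary part is taken entrywise. As a function of $r$, $\im G_k$ is smooth, $(d_k-\lambda)e_k=0$, and the columns of $e_k$ are multiples of $r^{\mu_k}h_k(\lambda r)$.
\end{proposition}

\begin{proof}
Let $\im\lambda>0$ and let $f$ be a test function. Then $u=(\tilde d_k+\lambda)G_kf$ solves $(d_k-\lambda)u=f$, is $O(r^{\mu_k-1})$ at $0$, and decays exponentially. Hence $u=(d_k-\lambda)^{-1}f$. Since $d_k$ is real, Stone's formula gives the expression for $e_k$.

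For $\lambda>0$ the operator \eqref{square} is real and maps $G_k$ to the Dirac mass at $r'$. It therefore annihilates $\im G_k$. Finally $e_k=O(r^{\mu_k-1})$ at $0$, so Lemma \ref{lem:ode}(2) applies.
\end{proof}

\subsection{The angular sum}
To keep all sums finite we insert the Fej\'er weights $c_k=(1-|k|/N)_+$. No constant below depends on $N$.

\begin{lemma}\label{lem:sum}
For each $\theta$ and $N$ there is a matrix valued measure $M_\theta$ on $[-1,\infty)$, of total variation at most $C$, such that
\[
\sum_{|k|>K}c_ke^{ik\theta}\sum_\pm\Pi_k^\pm I_{2\mu_k\mp1}(z)=\int e^{-z\xi}\,dM_\theta(\xi),\qquad\re z>0.
\]
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.22]{Wat} states that, for $\re z>0$,
\[
I_\nu(z)=\frac1\pi\int_0^\pi e^{z\cos s}\cos(\nu s)\,ds-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-z\cosh s-\nu s}\,ds.
\]
It thus suffices to bound $\sum c_ke^{ik\theta}\mathsf a_k$ in $L^1(0,\pi)$ and $\sum c_ke^{ik\theta}\mathsf b_k$ in $L^1(0,\infty)$, where
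\begin{align*}
\mathsf a_k(s)&=\cos s\cos(2\mu_ks)+\mu_k^{-1}B_k^T\sin s\sin(2\mu_ks),\\
\mathsf b_k(s)&=\sin(2\pi\mu_k)\sum_\pm\Pi_k^\pm e^{-(2\mu_k\mp1)s}.
\end{align*}
Put $\tilde\mu_k=\mu_k\sgn k$. Then
\begin{equation}\label{exp}
\tilde\mu_k=k+\tfrac12-\alpha-\frac{Z^2}{2k}+O(k^{-2}),\qquad\frac{B_k^T}{\tilde\mu_k}=\sigma_3+\frac{ZJ}k+O(k^{-2}).
\end{equation}

The expression $\mathsf a_k$ is even in $\mu_k$, so we may replace $\mu_k$ by $\tilde\mu_k$. This gives, uniformly on $[0,\pi]$,
\[
\mathsf a_k(s)=\sum_\pm e^{\pm2iks}\big(p_\pm(s)+k^{-1}q_\pm(s)\big)+O(k^{-2}),
\]
with bounded matrices $p_\pm,q_\pm$ which are the same for both signs of $k$. The errors are summable. In the main terms we may restore the finitely many missing indices at a bounded cost. Now $\sum_kc_ke^{ik(\theta\pm2s)}$ is the Fej\'er kernel, which is bounded in $L^1(ds)$. The sum $\sum_{k\ne0}c_kk^{-1}e^{ik(\theta\pm2s)}$ is a Fej\'er mean of the sawtooth function, so it is bounded.

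For $\mathsf b_k$, \eqref{exp} gives $\sin(2\pi\mu_k)=\sgn(k)\sin(2\pi\alpha)+O(1/|k|)$. Also
\[
\big\|e^{-(2\mu_k\mp1)s}-e^{-2|k|s}\big\|_{L^1(0,\infty)}=\Big|\frac1{2\mu_k\mp1}-\frac1{2|k|}\Big|=O(k^{-2}).
\]
Hence $\mathsf b_k=\sin(2\pi\alpha)\sgn(k)e^{-2|k|s}$, up to an error $O(k^{-2})$ in $L^1$. For $|\theta|\le\pi$,
\[
\Big|\sum_{k\ne0}\sgn(k)e^{-2|k|s}e^{ik\theta}\Big|=\frac{|\sin\theta|}{\cosh2s-\cos\theta}\le\frac{C|\theta|}{s^2+\theta^2}.
\]
The integral of this in $s$ is bounded uniformly in $\theta$. Taking Fej\'er means in $\theta$ and removing the terms $|k|\le K$ preserves that property.
\end{proof}

\subsection{The radial integral}
The next lemma writes the integral in $u$ as a sum of outgoing cylindrical waves.

\begin{lemma}\label{lem:cont}
Let $r\ne r'$, $\xi\ge-1$, $a=r+r'$ and $b=2\xi\sqrt{rr'}$. For $0<\arg\lambda<\pi/2$, the integral
\[
\int_0^\infty e^{i\lambda(a\cosh u+b\sinh u)}\Big(\coth\frac u2\Big)^{2iZ}du
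\]
is a sum of at most three terms of the form
\begin{equation}\label{wave}
e^{i\lambda R}\int_0^\infty e^{-\lambda\tau}\omega(\tau)\,d\tau,\qquad R\ge|r-r'|,\qquad|\omega(\tau)|\le e^{2\pi|Z|}(R\tau)^{-1/2},
\end{equation}
where $R$ and $\omega$ do not depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $P(u)=a\cosh u+b\sinh u$, and note that $b>-a$. If $b\ge0$, then $P$ increases from $a$ to $\infty$. If $b<0$, then $P$ decreases from $a$ to $\sqrt{a^2-b^2}\ge|r-r'|$, and then increases to $\infty$.

On each interval of monotonicity take $p=P(u)$ as the variable. We have $P'^2=P^2-a^2+b^2$ and $P+P'=(a+b)e^u$. So the integrand becomes $e^{i\lambda p}\Omega(p)$, where
\[
\Omega(p)=\frac1{\sqrt{p^2-a^2+b^2}}\Big(\frac{v+1}{v-1}\Big)^{2iZ},\qquad v=\frac{p\pm\sqrt{p^2-a^2+b^2}}{a+b}.
\]
The minus sign occurs only on the decreasing branch.

In the open first quadrant $\im p^2>0$, so the principal square root is holomorphic there. Also $v\neq0$ and $2p=(a+b)v+(a-b)/v$, so $v$ is not real. Then $(v+1)/(v-1)$ is not real either. Its principal power is therefore holomorphic and bounded by $e^{2\pi|Z|}$. It has the correct boundary values on the interval of integration, where $v>1$. Consequently
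\[
|\Omega(R+i\tau)|\le e^{2\pi|Z|}(2R\tau)^{-1/2}.
\]
At the endpoints $\Omega$ has at worst inverse square root singularities, and $e^{i\lambda p}$ decays exponentially in the closed quadrant. By Cauchy's theorem we may replace each interval by the vertical half lines above its finite endpoints. There are at most three of these.
\end{proof}

\subsection{The region near the origin}

\begin{lemma}\label{lem:h}
If $K$ is large enough, the matrices
\[
\Theta_k(\lambda,r)=|h_k(2\lambda)|^{-2}\,h_k(\lambda r)\,h_k(2\lambda)^T
\]
are bounded in $C^2(\I)$, uniformly in $|k|>K$ and $r\le1$.
\end{lemma}

\begin{proof}
Write $h_k(z)=\sum_lh_{k,l}z^l$ and $E_\pm=(\Pi_k^\pm)^T$. By \eqref{ode}, $h_{k,0}=E_+h_{k,0}$ and
\[
h_{k,l}=-\Big(\frac{E_+}l+\frac{E_-}{l+2\mu_k}\Big)Jh_{k,l-1},\qquad l\ge1.
\]
By \eqref{exp}, $E_+=\frac12(1+\sgn(k)\sigma_3)+O(1/|k|)$, so $E_+JE_+=O(1/|k|)$. Hence $h_{k,1}=O(1/|k|)$, and then $|h_{k,l}|\le C^l/(|k|\,l!)$ for $l\ge1$. Thus $h_k-h_k(0)\to0$ locally uniformly in $\C$ as $|k|\to\infty$, while $|h_k(0)|=1$.
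\end{proof}

By the last assertion of Proposition \ref{prop:high},
\begin{equation}\label{transfer}
e_k(\lambda;r,r')=(r/2)^{\mu_k}\,\Theta_k(\lambda,r)\,e_k(\lambda;2,r').
\end{equation}

\section{Localized dispersive estimates: proof of Theorem \ref{thm:decay}}\label{sec:dec}

For smooth $F$ supported in $\I$ define
\[
\widehat F(s)=\int e^{is\lambda}F(\lambda)\,d\lambda,\qquad\|F\|_*=\sup_{s\in\R}\bra s^{-1/2}|\widehat F(s)|.
\]
A function $b\in C^2(\I)$ has a compactly supported extension with $|\widehat b(s)|\le C\|b\|_{C^2(\I)}\bra s^{-2}$. Writing $\widehat{bF}$ as a convolution, we get
\begin{equation}\label{module}
\|bF\|_*\le C\|b\|_{C^2(\I)}\|F\|_*.
\end{equation}
All our decay estimates come from the following bound.

\begin{proposition}\label{prop:main}
Uniformly over Lagrangian subspaces $\Lambda'\subset\V$,
\[
\|WF(\D_{\Lambda'})W\|_{L^1\to L^\infty}\le C\|F\|_*.
\]
\end{proposition}

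\begin{proof}
Let $(r,\theta)$ and $(r',\theta')$ be the polar coordinates of $x$ and $y$.

\emph{Step 1: the low channels.} By Proposition \ref{prop:low}, \eqref{PiS}, Lemma \ref{lem:eig} and \eqref{module}, their contribution to the weighted kernel is at most
\[
C\bra r^{-1/2}\bra{r'}^{-1/2}\bra{r+r'}^{1/2}\|F\|_*\le C\|F\|_*.
\]

It remains to treat the high channels, where no weight is needed. Let
\[
\mathbf K_F(x,y)=\sum_{|k|>K}c_k\,\Phi_k(x)\int F(\lambda)e_k(\lambda;r,r')\,d\lambda\ \Phi_k(y)^*.
\]
As $N\to\infty$, these operators converge strongly on $L^2$ to the high part of $F(\D_{\Lambda'})$. So it suffices to prove
\begin{equation}\label{goal}
|\mathbf K_F(x,y)|\le C\|F\|_*.
\end{equation}

\emph{Step 2: the second order kernel.} Fix $y$, and define $u_F(x)$ like $\mathbf K_F(x,y)$, with $\pi^{-1}\im G_k$ in place of $e_k$. We claim that
\begin{equation}\label{uF}
|u_F(x)|\le C\big(1+|r-r'|^{-1/2}\big)\|F\|_*.
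\end{equation}
Let $r\ne r'$ and $0<\arg\lambda<\pi/2$. Insert Lemma \ref{lem:sum} into \eqref{hostler}. Fubini's theorem applies, since $a\cosh u+b\sinh u\ge(\sqrt r-\sqrt{r'})^2\cosh u$. By Lemma \ref{lem:cont},
\[
(rr')^{-1/2}\sum_{|k|>K}c_ke^{ik(\theta-\theta')}G_k(\lambda;r,r')
\]
is the integral against $dM_{\theta-\theta'}(\xi)$ of at most three terms \eqref{wave}. This identity extends to $\lambda\in\I$ by dominated convergence.

Each term has the form $e^{i\lambda R}R^{-1/2}b(\lambda)$ with $\|b\|_{C^2(\I)}\le C$. By \eqref{module}, its integral against $F$ is at most $CR^{-1/2}\bra R^{1/2}\|F\|_*$, and $R\ge|r-r'|$. The same bound holds for $\overline{G_k}$, on replacing $F$ by $\overline F$ and $\theta-\theta'$ by its negative. Since $\Phi_k=e^{ik\theta}\Phi_0$ and $\sqrt{2\pi r}\,\Phi_0$ is unitary, \eqref{uF} follows.

\emph{Step 3: the region $|x|\ge1$.} Let $\tilde\D=\D_A+Z/r$. By Proposition \ref{prop:high}, $u_F$ is smooth for $x\ne0$, and
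\begin{equation}\label{pde}
\mathbf K_F=\tilde\D u_F+u_{\lambda F},\qquad\D\tilde\D u_F=\frac{2Z}ru_{\lambda F}+u_{\lambda^2F}.
\end{equation}
Away from the origin, $\D\tilde\D$ equals $(-i\nabla-A)^2$ plus a matrix of size $O(r^{-2})$.

Let $|x_0|\ge1$, and let $\mathbb B_\rho$ be the disc of radius $\rho$ centred at $x_0$. On $\mathbb B_{1/2}$ choose a smooth branch of $\theta$, so that $A=\alpha\nabla\theta$. There
\[
|\Delta(e^{-i\alpha\theta}u_F)|\le C\big(|u_F|+|u_{\lambda F}|+|u_{\lambda^2F}|\big).
\]
We apply twice the interior estimate \cite[Theorem 9.11]{GT}
\[
\|v\|_{W^{2,p}(\mathbb B_{\rho/2})}\le C_{p,\rho}\big(\|v\|_{L^p(\mathbb B_\rho)}+\|\Delta v\|_{L^p(\mathbb B_\rho)}\big),\qquad1<p<\infty.
\]
By \eqref{uF}, $\|u_F\|_{L^{3/2}(\mathbb B_{1/2})}\le C\|F\|_*$, uniformly in $x_0$ and $y$. By \eqref{module} the same bound holds for $u_{\lambda F}$ and $u_{\lambda^2F}$. Since $W^{2,3/2}\subset L^\infty$, we get $|u_F|\le C\|F\|_*$ on $\mathbb B_{1/4}$.

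This holds for every $F$, hence also for $\lambda F$ and $\lambda^2F$. A second application, with $p=3$ and $W^{2,3}\subset C^1$, gives $|\nabla u_F(x_0)|\le C\|F\|_*$. Now \eqref{pde} proves \eqref{goal} for $|x|\ge1$ and all $y$.

\emph{Step 4: the region $|x|\le1$.} Taking Fourier coefficients on the circle $|x|=2$ in Step 3, we find, for every $F$,
\[
c_k\Big|\int F(\lambda)e_k(\lambda;2,r')\,d\lambda\Big|\le C\sqrt{r'}\,\|F\|_*.
\]
By \eqref{transfer}, Lemma \ref{lem:h} and \eqref{module}, for $r\le1$,
\[
|\mathbf K_F(x,y)|\le C\sum_{|k|>K}r^{-1/2}(r/2)^{\mu_k}\|F\|_*\le C\|F\|_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:decay}]
By the two symmetries of Section \ref{sec:sa}, we may assume that $j=0$ and that $\varphi$ is supported in the interior of $\I$. We must then allow any Lagrangian $\Lambda'\subset\V$. For $F(\lambda)=e^{-it\lambda}\varphi(\lambda)$ we have $\|F\|_*\le C\bra t^{-1/2}$. This proves \eqref{dec1}.

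Choose a real smooth $\chi$, supported in $\I$, with $\chi\varphi=\varphi$. Proposition \ref{prop:main} for $\chi^2$ and a $TT^*$ argument show that
\begin{equation}\label{bern}
W\chi(\D_{\Lambda'}):L^2\to L^2\cap L^\infty\quad\text{is uniformly bounded.}
\end{equation}
Hence $T=WF(\D_{\Lambda'})W$ is bounded from $L^{a'}$ to $L^b$ for all $a,b\in\{2,\infty\}$. Interpolating each of these four bounds with \eqref{dec1} gives
\[
\|T\|_{L^1+L^{q'}\to L^q\cap L^\infty}\le C\|F\|_*^{1-2/q}.
\]
If $q<q_\Lambda$, then $w_a\in L^q+L^\infty$. So $W^{-1}$ maps $L^q\cap L^\infty$ to $L^q$, and $L^{q'}$ to $L^1+L^{q'}$. This proves \eqref{decq}. If $q=q_\Lambda$ and $\ell_1=\ell_2=0$, then $w_a\in L^{q,\infty}+L^\infty$, which gives the Lorentz bound in the same way. The negative statement is proved in Section \ref{sec:sharp}.
\end{proof}

\section{Proof of the Strichartz estimates}\label{sec:stri}

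\subsection{Proof of Theorem \ref{thm:stri}: sufficiency}\label{sec:suff}
The case $q=2$ is trivial, so let $2<q<q_\Lambda$. Take $\varphi$ with $\sum_j\varphi(2^{-j}\lambda)=1$ for $\lambda\ne0$. Put $f_j=\varphi(2^{-j}\D_\Lambda)f$ and $u_j=e^{-it\D_\Lambda}f_j$. Since $\D_\Lambda$ has no kernel, $f=\sum f_j$.

At frequency one, \eqref{decq} gives the decay $\bra t^{-(1/2-1/q)}\le\bra t^{-2/p}$. The $TT^*$ argument, with the Hardy--Littlewood--Sobolev inequality if $p<\infty$, and then \eqref{scale}, yield
\begin{equation}\label{loc}
\|u_j\|_{L^pL^q}\le Ca_j,\qquad a_j=2^{js}\|f_j\|_{L^2}.
\end{equation}

To sum these bounds, define for small $\epsilon>0$
\[
\frac1{p_\pm}=\frac{1\pm\epsilon}p,\qquad\frac12-\frac1{q_\pm}=(1\pm\epsilon)\Big(\frac12-\frac1q\Big).
\]
These pairs satisfy the same hypotheses as $(p,q)$. Their regularities are $(1\pm\epsilon)s$, and $s>0$. By H\"older's inequality and \eqref{loc} for these pairs,
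\begin{align*}
\Big\|\sum_ju_j\Big\|_{L^pL^q}^2&\le2\sum_{j\le l}\|u_j\|_{L^{p_+}L^{q_+}}\|u_l\|_{L^{p_-}L^{q_-}}\\
&\le C\sum_{j\le l}2^{-\epsilon s(l-j)}a_ja_l\le C\||\D_\Lambda|^sf\|_{L^2}^2.
\end{align*}
Since $s\le1-\frac2q<1-\delta$, Lemma \ref{lem:sob} gives \eqref{stri}.

\subsection{Proof of Theorem \ref{thm:rad}}
The preceding summation also works in the range $\frac1p+\frac1q<\frac12$. So it suffices to prove \eqref{loc} in the low channels, for $j=0$, positive energies, and all Lagrangian $\Lambda'\subset\V$.

Let $f$ be a test function for $d$, and let $\varphi$ be supported in $\I$. By \eqref{lowker} and \eqref{PiS}, $u=\Phi e^{-itd_{\Lambda'}}\varphi(d_{\Lambda'})f$ is given by
\[
u=\Phi(x)\int e^{-it\lambda}Y(\lambda r)\Pi g(\lambda)\,d\lambda,\qquad g(\lambda)=\varphi(\lambda)\Sigma(\lambda^{-B}\Lambda')\int Y(\lambda r')^Tf(r')\,dr'.
\]
Since $\Sigma^2\le C\Sigma$, formula \eqref{lowker} also gives $\|g\|_{L^2}\le C\|\varphi(d_{\Lambda'})f\|_{L^2}$. By Lemma \ref{lem:eig},
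\[
|W(x)u(t,x)|\le C\bra r^{-1/2}\sum_\pm\mathsf g(\pm r-t),\qquad\mathsf g=|\widehat g|*\bra\cdot^{-2}.
\]
We have $\|\mathsf g\|_{L^2}\le C\|g\|_{L^2}$, and $\mathsf g(s)\simeq\mathsf g(s')$ for $|s-s'|\le1$. As $q<q_\Lambda$, the $L^q$ norm of $u(t)$ on $\{l\le r\le l+1\}$ is at most $C\bra l^{1/q-1/2}\sum_\pm\mathsf g(\pm l-t)$, for $l=0,1,\dots$ Using $\ell^2\subset\ell^q$, we obtain
\[
\|u(t)\|_{L^q}^2\le C\int_\R\bra r^{\frac2q-1}\mathsf g(r-t)^2\,dr.
\]
The condition $\frac1p+\frac1q<\frac12$ ensures that $\bra\cdot^{2/q-1}\in L^{p/2}(\R)$. Young's inequality concludes the proof.

\subsection{Sharpness of the restriction $q<q_\Lambda$}\label{sec:sharp}
Let $q\ge q_\Lambda$. By \eqref{Lq}, some nonzero linear functional on $\Lambda$ vanishes on $\Lambda\cap L^{q_\Lambda}_{\rm loc}$. Let $\mathfrak b$ be its composition with $\beta$. By Proposition \ref{prop:sa}, $\mathfrak b$ is a nonzero functional on $\Dom\D_\Lambda$, continuous in the graph norm. Since $P_\Sg$ is bounded on $L^q$ and $P_\Sg g-\beta g$ is bounded near $0$,
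\begin{equation}\label{vanish}
\mathfrak b(g)=0\qquad\text{for all }g\in\Dom\D_\Lambda\cap L^q.
\end{equation}

The functional $f\mapsto\mathfrak b((\D_\Lambda-i)^{-1}f)$ is nonzero and continuous on $L^2$. It is therefore nonzero at some $f\in C_c^\infty(\R^2\setminus0)$. If $e^{-it\D_\Lambda}f$ were in $L^pL^q$, then
\[
(\D_\Lambda-i)^{-1}f=i\int_0^\infty e^{-t}e^{-it\D_\Lambda}f\,dt
\]
would be in $L^q$, contrary to \eqref{vanish}. This completes the proof of Theorem \ref{thm:stri}.

Similarly, the functions $\varphi(\D_\Lambda)f$ with $\varphi\in C_c^\infty(\R\setminus0)$ and $f\in C_c^\infty(\R^2\setminus0)$ are dense in $\Dom\D_\Lambda$ for the graph norm. So $\mathfrak b$ is nonzero at one of them, which then lies in no $L^q$ with $q\ge q_\Lambda$. This completes the proof of Theorem \ref{thm:decay}.

\section{The massive equation: proof of Theorem \ref{thm:mass}}\label{sec:mass}

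The operators $\HH$ and $\D_\Lambda$ have the same domain. By interpolation and Lemma \ref{lem:sob},
\begin{equation}\label{Hs}
\|\bra\HH^sf\|_{L^2}\simeq\|f\|_{H^s},\qquad0\le s<1-\delta.
\end{equation}
Thus $e^{-it\HH}$ is uniformly bounded on these spaces. Part (3) follows from \eqref{stri} and Duhamel's formula, with $m\sigma_3u$ as the source. From now on $Z=0$.

\subsection{Proof of part (1)}
Conjugation by $\sigma_3$ turns $-\HH$ into an operator of the same type with mass $-m$. By this and scaling, we may consider $j=0$ and energies $E>|m|$. We need bounds that are uniform in $m\in\R$ and in $\Lambda'\subset\V$. Let $P_+$ be the corresponding spectral projection.

Put $\rho=\sqrt{E^2-m^2}$ and $\vartheta(\rho)=\frac12\operatorname{arsinh}(m/\rho)$. Then $\rho e^{-2\vartheta\sigma_3}=E-m\sigma_3$. Since $\sigma_3$ anticommutes with the differential expression $\D$,
\[
\D+m\sigma_3-E=e^{-\vartheta\sigma_3}(\D-\rho)e^{-\vartheta\sigma_3}.
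\]
This also holds for complex $E$ near $(|m|,\infty)$, where $\im\rho$ has the sign of $\im E$. Hence the resolvent kernel of $\HH$ is the massless one at energy $\rho$, multiplied on both sides by $e^{\vartheta\sigma_3}$. In the low channels it is given by \eqref{res} with boundary condition $e^{-\vartheta\sigma_3}\Lambda'$. For real $\vartheta$ this subspace is Lagrangian and contained in $\V$.

We have $dE=d\rho/\cosh2\vartheta$. So the kernel of $F(\mathbf p)P_+$ is obtained from Propositions \ref{prop:low} and \ref{prop:high} by two changes:
\begin{itemize}
\item the density is multiplied on both sides by $(\cosh2\vartheta)^{-1/2}e^{\vartheta\sigma_3}$, which is diagonal and so commutes with $W$ and $\Phi_k$;
\item the matrix $\Sigma$ is evaluated at $\rho^{-B}e^{-\vartheta(\rho)\sigma_3}\Lambda'$.
\end{itemize}
The function $\vartheta(\rho)-\vartheta(1)$ is bounded in $C^2(\I)$ uniformly in $m$, and $e^{-\vartheta(1)\sigma_3}\Lambda'$ lies in the compact set $\mathcal L$. Hence both new factors are uniformly bounded in $C^2(\I)$. Step 1 of Proposition \ref{prop:main}, together with \eqref{goal} and \eqref{module}, now gives
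\[
\|WF(\mathbf p)P_+W\|_{L^1\to L^\infty}\le C\|F\|_*.
\]

Take $F(\rho)=e^{-it\sqrt{\rho^2+m^2}}\varphi(\rho)$. On $\I$, the first two derivatives of $t\sqrt{\rho^2+m^2}$ have constant signs, and sizes $\tau_1=|t|/\bra m$ and $\tau_2=m^2|t|/\bra m^3\le\tau_1$. Van der Corput's lemma gives $|\widehat F(s)|\le C\bra{\tau_1}^{-1}$ for $|s|\le c\tau_1$, and $|\widehat F(s)|\le C\bra{\tau_2}^{-1/2}$ for all $s$. Therefore
\[
\|F\|_*\le C\bra{\tau_1}^{-1/2}\bra{\tau_2}^{-1/2}.
\]
Replacing $(t,m)$ by $(2^jt,2^{-j}m)$ gives \eqref{dec1} with \eqref{Xim}. Estimate \eqref{decq} follows as in Section \ref{sec:dec}.

\subsection{Proof of part (2)}
Let $q<q_\Lambda$, so that $s\le1-\frac2q<1-\delta$. If $p=\infty$, use \eqref{Hs} and the Sobolev embedding. Otherwise write $\frac1p=\eta(\frac12-\frac1q)$ with $0<\eta\le1$. For fixed $m$, \eqref{Xim} gives
\[
\Xi_j(t)\le C\bra{2^j}^{\max\{2-\eta,\,1+\eta\}}|t|^{-\eta}.
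\]
Let $f_j=\varphi(2^{-j}\mathbf p)P_+f$ be a dyadic decomposition of $P_+f$, and $u_j=e^{-it\HH}f_j$. By \eqref{decq} and $TT^*$, we have $\|u_j\|_{L^pL^q}\le C\bra{2^j}^s\|f_j\|_{L^2}$.

The time frequencies of $e^{imt}u_j$ have size $E_j-m$, and $(E_{j+1}-m)/(E_j-m)\in[2,4]$. The Littlewood--Paley inequality in the variable $t$ holds on $L^p(\R;L^q)$ for $1<p,q<\infty$ \cite{BCP}. With Minkowski's inequality and \eqref{Hs}, it gives
\[
\Big\|\sum_ju_j\Big\|_{L^pL^q}\le C\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^pL^q}\le C\Big(\sum_j\|u_j\|_{L^pL^q}^2\Big)^{1/2}\le C\|f\|_{H^s}.
\]
Negative energies are treated in the same way.

Now let $q\ge q_\Lambda$. If $\mathfrak b$ vanished on $P_c\Dom\HH$, then $\mathfrak b=\mathfrak b\circ(1-P_c)$ would be continuous in the $L^2$ norm. As it vanishes on $C_c^\infty(\R^2\setminus0)$, it would be zero. Hence $f\mapsto\mathfrak b((\HH-i)^{-1}P_cf)$ is a nonzero continuous functional on $L^2$, and we conclude as in Section \ref{sec:sharp}.

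\appendix
\section{Comparison of Sobolev norms}

\begin{lemma}\label{lem:sob}
For $0\le s<1$ we have $\||\D_\Lambda|^sf\|_{L^2}\le C\|f\|_{\dot H^s}$. The reverse inequality holds for $0\le s<1-\delta$.
\end{lemma}

\begin{proof}
Assume $s>0$; unmarked norms are in $L^2$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. Let $f^\epsilon$ be the Fourier truncation of $f$ to $|\xi|\le1/\epsilon$. The function $g=\chi(x/\epsilon)f^\epsilon$ is in $H^1$ and vanishes near $0$, so $g\in\Dom\D_\Lambda$. Since $|\D g|\le C(|\nabla g|+|g|/r)$,
\begin{align*}
\|\min\{1,\epsilon|\D_\Lambda|\}f\|&\le\|f-g\|+\epsilon\|\D g\|\\
&\le C\|\min\{1,\epsilon|\nabla|\}f\|+C\|\min\{1,\epsilon/r\}f\|.
\end{align*}
Squaring and integrating against $\epsilon^{-2s-1}d\epsilon$ gives $\||\D_\Lambda|^sf\|\le C\|f\|_{\dot H^s}+C\|r^{-s}f\|$. Hardy's inequality, valid for $s<1$, proves the first claim.

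For the converse, let $\Lambda'\subset\V$ be Lagrangian. Let $g$ have $\D_{\Lambda'}$-spectrum in a fixed compact subset of $\R\setminus0$, with $\|g\|=1$. By \eqref{bern}, $|g|\le C(w_1+w_2)$. So $g/r$ is bounded in $L^2+L^a$ for $1<a<2/(1+\delta)$. The identity
\[
-i\sigma\cdot\nabla g=\D_{\Lambda'}g+(\sigma\cdot A+Z/r)g
\]
holds in the sense of distributions on all of $\R^2$, because $g/r\in L^1_{\rm loc}$. As $L^a\subset H^{1-2/a}$, we get $\|g\|_{H^{2-2/a}}\le C$.

By \eqref{scale}, the pieces $f_j$ of Section \ref{sec:suff} therefore satisfy $\|f_j\|_{\dot H^{s'}}\le C2^{js'}\|f_j\|$ for all $0\le s'<1-\delta$. Using $s'=s\pm\epsilon$, we find for $j\le l$
\[
|\bra{f_j,f_l}_{\dot H^s}|\le C2^{-\epsilon(l-j)}\,2^{js}\|f_j\|\,2^{ls}\|f_l\|.
\]
Summing over $j$ and $l$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP} A. Benedek, A. P. Calder\'on, R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. USA 48 (1962).
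\bibitem{Bie} L. C. Biedenharn, \emph{Remarks on the relativistic Kepler problem}, Phys. Rev. 126 (1962).
\bibitem{CDYZ} F. Cacciafesta, P. D'Ancona, Z. Yin, J. Zhang, \emph{Dispersive estimates for Dirac equations in Aharonov--Bohm magnetic fields: massless case}, arXiv:2407.12369.
\bibitem{CDYZ2} F. Cacciafesta, P. D'Ancona, Z. Yin, J. Zhang, \emph{Dispersive estimates for Dirac equations in Aharonov--Bohm magnetic fields: massive case}, arXiv:2611.07445.
\bibitem{CDS} F. Cacciafesta, E. Danesi, \'E. S\'er\'e, \emph{Generalized Strichartz estimates for the massive Dirac equation with critical potentials}, arXiv:2510.23283.
\bibitem{CF} F. Cacciafesta, L. Fanelli, \emph{Dispersive estimates for the Dirac equation in an Aharonov--Bohm field}, J. Differential Equations 263 (2017).
\bibitem{CS} F. Cacciafesta, \'E. S\'er\'e, \emph{Local smoothing estimates for the massless Dirac--Coulomb equation in 2 and 3 dimensions}, J. Funct. Anal. 271 (2016).
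\bibitem{CSZ} F. Cacciafesta, \'E. S\'er\'e, J. Zhang, \emph{Asymptotic estimates for the wave functions of the Dirac--Coulomb operator and applications}, Comm. Partial Differential Equations 48 (2023).
\bibitem{CYZ} F. Cacciafesta, Z. Yin, J. Zhang, \emph{Generalized Strichartz estimates for wave and Dirac equations in Aharonov--Bohm magnetic fields}, Dyn. Partial Differ. Equ. 19 (2022).
\bibitem{CP} B. Cassano, F. Pizzichillo, \emph{Self-adjoint extensions for the Dirac operator with Coulomb-type spherically symmetric potentials}, arXiv:1710.08200.
\bibitem{CT} J. Cheeger, M. Taylor, \emph{On the diffraction of waves by conical singularities I}, Comm. Pure Appl. Math. 35 (1982).
\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw--Hill, 1955.
\bibitem{DGZ} P. D'Ancona, X. Gao, J. Zhang, \emph{$L^p$ bounds for wave operators with critical electromagnetic potentials}, arXiv:2609.07464.
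\bibitem{DYZ} P. D'Ancona, Z. Yin, J. Zhang, \emph{Dispersive and Strichartz estimates for Dirac equation in a cosmic string spacetime}, arXiv:2501.10850.
\bibitem{Dan} E. Danesi, \emph{Strichartz estimates for the 2D and 3D massless Dirac--Coulomb equations and applications}, arXiv:2304.14904.
\bibitem{DR} J. Derezi\'nski, B. Ruba, \emph{Holomorphic family of Dirac--Coulomb Hamiltonians in arbitrary dimension}, Ann. Henri Poincar\'e 25 (2024).
\bibitem{FFFP} L. Fanelli, V. Felli, M. Fontelos, A. Primo, \emph{Time decay of scaling invariant electromagnetic Schr\"odinger equations on the plane}, Comm. Math. Phys. 337 (2015).
\bibitem{FZZ} L. Fanelli, J. Zhang, J. Zheng, \emph{Dispersive estimates for 2D-wave equations with critical potentials}, Adv. Math. 400 (2022).
\bibitem{GJZ} X. Gao, Q. Jia, J. Zhang, \emph{Sharp dispersive estimates for the Schr\"odinger equation with an attractive Coulomb potential}, arXiv:2609.13639.
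\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang, J. Zheng, \emph{Decay and Strichartz estimates in critical electromagnetic fields}, arXiv:2003.03086.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.
\bibitem{Hos} L. Hostler, \emph{Coulomb Green's functions and the Furry approximation}, J. Math. Phys. 5 (1964).
\bibitem{MG} P. C. Martin, R. J. Glauber, \emph{Relativistic theory of radiative orbital electron capture}, Phys. Rev. 109 (1958).
\bibitem{MS} A. I. Mil'shtein, V. M. Strakhovenko, \emph{The $O(2,1)$ algebra and the electron Green function in a Coulomb field}, Phys. Lett. A 90 (1982).
\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
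\bibitem{Wei} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.
\end{thebibliography}

\end{document}
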